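\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of critical local well-posedness]{A short proof of critical local well-posedness for reaction-diffusion equations with non-trace-class noise}
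\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{stochastic reaction-diffusion equations, colored noise, critical spaces, Picard iteration}
\subjclass[2020]{Primary 35K57; Secondary 35R60, 60H15}

\begin{abstract}
Agresti, Germ and Veraar recently proved that reaction-diffusion systems with polynomial nonlinearities and multiplicative non-trace-class noise have unique maximal solutions for initial data in scaling-critical Besov spaces. We give a short proof of their theorem in its whole range of parameters. Besides standard facts on function spaces, it uses only published maximal regularity estimates for linear equations. The noise is handled by the H\"older and Hardy--Littlewood--Sobolev inequalities, the three nonlinearities by one estimate in mixed Lebesgue norms, and the solution is obtained by Picard iteration without truncation. The argument also removes two of the original restrictions and admits a larger class of noises.
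\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Random forcing that is rough in space limits the smoothness of solutions to a reaction-diffusion equation, while superlinear reaction terms require integrability. A local theory for rough initial data has to balance the two. We consider this problem for the system
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
\dd u_i-\dv(a_i\nabla u_i)\,\dd t&=\big[f_i(\cdot,u)+\dv F_i(\cdot,u)\big]\,\dd t+\sum_{k=1}^{\ell}g_i^k(\cdot,u)\,\dd W^k,\\
u_i|_{\partial\cO}&=0,\qquad u_i(0)=u_{0,i},\qquad i=1,\dots,\ell,
\end{aligned}\right.
\end{equation}
on a bounded $C^2$-domain $\cO\subset\R^d$. The maps $f$, $F$, $g$ grow like powers of order $1+\rho_1$, $1+\rho_2$, $1+\rho_3$, and the matrices $a_i$ are only measurable in $(t,\omega)$.

For continuous initial data, systems with colored noise were studied by Cerrai \cite{Cer03}. Critical initial data were treated for trace-class noise in \cite{AV23}, by means of the stochastic version \cite{AV22} of the theory of Pr\"uss, Simonett and Wilke \cite{PSW18}. Agresti, Germ and Veraar \cite[Theorem 2.9]{AGV26a} then reached critical data for non-trace-class noise.

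Beyond linear maximal regularity, their proof has three parts. The first is the sharp $\gamma$-radonifying estimate of \cite{AGV26b}, which is derived by bilinear interpolation from a $\gamma$-radonifying Young inequality with weak Lebesgue spaces. The second is an abstract existence theorem \cite[Theorem 4.5]{AGV26a}. It is quoted from forthcoming work and extends the splitting and truncation scheme of \cite{AV22}. The third is the verification of the hypotheses of that theorem, separately for $f$, $F$ and $g$, through a system of inequalities for eight auxiliary exponents.

In this paper each of the three parts is replaced by a short direct argument.
\begin{itemize}
\item \emph{Noise} (Lemma \ref{lem:noise}). We use only that the operator which colors the noise maps $L^2$ into some $L^m$. The sharp estimate is then H\"older's inequality followed by the Hardy--Littlewood--Sobolev inequality.
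\item \emph{Nonlinearities} (Lemma \ref{lem:exp}). One explicit formula provides the exponents for $f$, $F$ and $g$ at once. The only nonlinear estimate left is H\"older's inequality.
\item \emph{Fixed point} (Subsection \ref{ss:proof}). We run the Picard iteration for the equation itself, with one stopping time for each iterate. The differences of the iterates are summable, and their sum is a continuous process that keeps all these stopping times away from zero. No cut-off of the nonlinearities is needed, and the initial value is neither truncated nor approximated.
\end{itemize}
No result of \cite{AGV26a,AGV26b} and no nonlinear existence theorem is used. The linear results that we take from the literature are stated in Subsection \ref{ss:known}; the original proof relies on the same linear theory. The further theorems of \cite{AGV26a}, on regularization, blow-up and positivity, are not discussed here.

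\subsection{Scaling and the choice of norms}
The following count motivates the proof but is not used in it. Let $-\chi$ be the Sobolev index of the space of initial data, and give $L^r(t^\kappa\dd t;L^\eta)$ the degree $2\frac{1+\kappa}{r}+\frac d\eta$. The solution should have finite norms of degree $\chi$ and higher. The heat equation gains $\lambda_1=2$ derivatives from $f$, $\lambda_2=1$ from $F$, and $\lambda_3=1-\frac dm$ from $g$. So the $j$-th nonlinearity may be measured in a norm of degree $\chi+\lambda_j$. By H\"older's inequality this takes a norm of $u$ of degree $\frac{\chi+\lambda_j}{1+\rho_j}$, which is available if
\[
\rho_j\chi\le\lambda_j .
\]
Equality is the critical case. It remains to divide each degree between time and space, and this is the purpose of formula \eqref{eq:exponents}.

\subsection{Origin of the methods}
Auxiliary Lebesgue norms for critical parabolic problems go back to Weissler, Kato and Giga \cite{Wei80,Kat84,Gig86}, and the interpolation inequality \eqref{eq:interp} is central in \cite{PSW18,AV22}. Our treatment of the linear equation follows earlier work. The reduction to the Laplacian is as in \cite{Kry99,PV19}, and the exchange of time integrability for smoothness of the forcing is as in \cite{TV26,AGV26a}. Lemma \ref{lem:A} is \cite[Theorem 4.12]{AGV26a}, which we reprove by a shortened form of the same duality argument.

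Bounding $\gamma$-norms by pointwise domination is a known device, see \cite{BN03}. For white noise, kernel computations like ours appear in \cite[Section 8]{Kry99} and \cite{AGV26b}. The link with the noise class of \cite{AGV26a} is the Hausdorff--Young inequality of Marcinkiewicz and Zygmund \cite{MZ37}. Finally, the idea that summable differences give a common positive existence time is related to \cite[Lemma 5.1]{GZ09} on Galerkin approximations, and to \cite{AKX25}, where it is combined with cut-offs and a decomposition of the data.

\medskip
Section \ref{s:main} contains the statements, Section \ref{s:appl} three brief examples, and Section \ref{s:proofs} the proofs.

\section{Main results}\label{s:main}

\subsection{Setting}
We work on a filtered probability space in which $\cF_0$ contains the null sets. Throughout, $d,\ell\ge1$ and
\begin{equation}\label{eq:param}
\begin{gathered}
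q\in[2,\infty),\qquad p\in(2,\infty),\qquad \kappa\in[0,\tfrac p2-1),\qquad s\in[0,1),\\
\beta:=1-s-2\tfrac{1+\kappa}{p}\in(-1,1-s),\qquad \chi:=\tfrac dq-\beta .
\end{gathered}
\end{equation}
A prime on an integrability exponent denotes its conjugate. Finite-dimensional target spaces are suppressed from the notation.

\subsubsection{Function spaces}
For $\eta\in(1,\infty)$ let $H^{2,\eta}=W^{2,\eta}(\cO)\cap W^{1,\eta}_0(\cO)$ and $H^{-2,\eta}=(H^{2,\eta'})^*$. Complex and real interpolation between these two spaces define $H^{\alpha,\eta}$ and $B^\alpha_{\eta,r}$ for $|\alpha|<2$. These are the spaces ${}_DH^{\alpha,\eta}(\cO)$ and ${}_DB^\alpha_{\eta,r}(\cO)$ of \cite{AGV26a}. We abbreviate $H^\alpha=H^{\alpha,q}$.

We recall some standard facts, see \cite[Appendix A]{AV22} and \cite[Appendix A]{AV25}. One has $H^{0,\eta}=L^\eta$ and $H^{1,\eta}=W_0^{1,\eta}$, so $\dv$ maps $L^\eta$ into $H^{-1,\eta}$. If $\Delta$ is the Dirichlet Laplacian, then $-\Delta$ has a bounded $H^\infty$-calculus of angle $<\frac\pi2$ on $L^q$, and $(-\Delta)^{\alpha/2}:H^\alpha\to L^q$ is an isomorphism. The Sobolev embedding reads
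\begin{equation}\label{eq:sob}
H^{\alpha,\eta}\hookrightarrow H^{\bar\alpha,\bar\eta}\qquad\text{if }\ \alpha\ge\bar\alpha\ \text{ and }\ \alpha-\tfrac d\eta\ge\bar\alpha-\tfrac d{\bar\eta}.
\end{equation}

For an interval $I\subset[0,\infty)$, let $L^r_\kappa(I;X)$ and $W^{1,r}_\kappa(I;X)$ be the Lebesgue and Sobolev spaces for the measure $t^\kappa\dd t$. Let $H^{\theta,r}_\kappa(I;X)$, $\theta\in[0,1]$, be the complex interpolation spaces between them. The path space of solutions is
\[
E(T)=L^p_\kappa(0,T;H^{1-s})\cap C([0,T];B^\beta_{q,p}).
\]

\subsubsection{Coefficients and nonlinearities}
Write $(N_1,N_2,N_3)=(f,F,g)$. Let $J\subset\{1,2,3\}$ consist of $3$ and of those $j\in\{1,2\}$ for which $N_j\ne0$. The following is \cite[Assumption 2.1]{AGV26a}.

\begin{assumption}\label{ass:coef}
The maps $a_i(t,\omega,x)$ and $N_j(t,\omega,x,y)$ are measurable for the product of the progressive $\sigma$-algebra with the Borel $\sigma$-algebra in the remaining variables. There are $M,\nu,\rho_1,\rho_2,\rho_3>0$ such that a.s., for all $t\ge0$, $x\in\cO$, $\xi\in\R^d$ and $y,\bar y\in\R^\ell$,
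\begin{gather*}
\|a_i(t,\cdot)\|_{C^1(\overline\cO)}\le M,\qquad a_i(t,x)\xi\cdot\xi\ge\nu|\xi|^2,\\
|N_j(t,x,y)-N_j(t,x,\bar y)|\le M(1+|y|^{\rho_j}+|\bar y|^{\rho_j})|y-\bar y| .
\end{gather*}
Moreover, $N_j(\cdot,0)\in L^\infty(\R_+\times\Omega\times\cO)$.
\end{assumption}

Put $(Av)_i=-\dv(a_i\nabla v_i)$. Then $A$ maps $H^2$ into $H^0$. Its formal adjoint $A^\top$, formed with the transposed matrices, maps $H^{2,q'}$ into $L^{q'}$. By duality and interpolation, $A:H^\alpha\to H^{\alpha-2}$ is bounded for $\alpha\in[0,2]$, uniformly in $(t,\omega)$.

\subsubsection{The noise}
\begin{assumption}\label{ass:noise}
One has $W^k=R^k\mathsf B^k$, where $\mathsf B^1,\dots,\mathsf B^\ell$ are independent cylindrical Brownian motions on $L^2(\cO)$. For some $m\in[2,\infty]$, each $R^k$ is a bounded linear operator from $L^2(\cO)$ into $L^m(\cO)$.
\end{assumption}

Thus $h\,\dd W^k$ means $hR^k\,\dd\mathsf B^k$, where $hR^k$ is the operator $\phi\mapsto h\cdot R^k\phi$. We write $\gamma(L^2,X)$ for the space of $\gamma$-radonifying operators \cite[Chapter 9]{HNVW17}, and set
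\[
\lambda_1=2,\qquad\lambda_2=1,\qquad\lambda_3=1-\tfrac dm .
\]

\subsection{Local existence, uniqueness, and regularity}
We use the solution concept of \cite[Definitions 2.6 and 2.8]{AGV26a}.

\begin{definition}\label{def:sol}
Let $\tau$ be a finite stopping time. A progressively measurable $H^{-1-s}$-valued process $u$ is a \emph{strong solution on $[0,\tau]$} if a.s.
\[
u\in E(\tau),\qquad f(\cdot,u),\ \dv F(\cdot,u)\in L^1(0,\tau;H^{-1-s}),\qquad g^k_i(\cdot,u)R^k\in L^2(0,\tau;\gamma(L^2,H^{-s})),
\]
and the time-integrated form of \eqref{eq:main} holds in $H^{-1-s}$ for all $t\in[0,\tau]$.

A \emph{local solution} $(u,\sigma)$ consists of a stopping time $\sigma$ and a process $u$ on $[0,\sigma)$ which is a strong solution on each $[0,\sigma_n]$, for some stopping times $\sigma_n\uparrow\sigma$, called a \emph{localizing sequence}. It is \emph{unique} if every local solution $(v,\tau)$ agrees with it on $[0,\sigma\wedge\tau)$. It is \emph{maximal} if it is unique and $\tau\le\sigma$ a.s.\ for every unique local solution $(v,\tau)$.
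\end{definition}

\begin{theorem}[Local existence and uniqueness]\label{thm:main}
Let \eqref{eq:param} and Assumptions \ref{ass:coef} and \ref{ass:noise} hold. Suppose that
\begin{align}
&\tfrac dm<s<d-\tfrac dq, &&\text{or else $s=0$ and $m=\infty$};\tag{H1}\label{H1}\\
&\rho_j\chi\le\lambda_j &&\text{for }j\in J;\tag{H2}\label{H2}\\
&s+\tfrac dq-1<\tfrac d{1+\rho_j} &&\text{for }j\in J\setminus\{3\};\tag{H3}\label{H3}\\
&\chi<d\ \text{ and }\ (1+\rho_1)\beta>-2 &&\text{if }1\in J;\tag{H4}\label{H4}\\
&{-\rho_3\beta}\le1-s.\tag{H5}\label{H5}
\end{align}
Then for every $u_0\in L^0_{\cF_0}(\Omega;B^\beta_{q,p})$ the system \eqref{eq:main} has a maximal solution $(u,\sigma)$, and $\sigma>0$ a.s. It has the following properties.
\begin{enumerate}[\rm(1)]
\item \emph{(Regularity)} There is $\theta^*\in[\frac{1-s}2,\frac12]$, equal to $\frac12$ if $f=0$, such that for every localizing sequence $(\sigma_n)$, all $n$ and all $\theta\in[0,\theta^*)$,
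\[
u\in H^{\theta,p}_\kappa(0,\sigma_n;H^{1-s-2\theta})\cap C([0,\sigma_n];B^\beta_{q,p})\quad\text{a.s.}
\]
\item \emph{(Localization)} Let $(v,\tau)$ be the maximal solution with initial value $v_0\in L^0_{\cF_0}(\Omega;B^\beta_{q,p})$. Then a.s.\ on $\{u_0=v_0\}$ we have $\sigma=\tau$ and $u=v$ on $[0,\sigma)$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{AGV26a} is the following special case. We keep the labels used there and write the conditions in terms of $\chi=s+2\frac{1+\kappa}p+\frac dq-1$.

\begin{corollary}[{\cite[Theorem 2.9]{AGV26a}}]\label{cor:AGV}
Let \eqref{eq:param} and Assumption \ref{ass:coef} hold, and let $\zeta\in[2,\infty)$. Let $W^k=R^k\mathsf B^k$, where each $R^k$ has the form
\begin{equation}\label{eq:R}
R\phi=\sum_{n\ge1}\mu_n(\phi,e_n)\varphi_n,\qquad\sum_{n\ge1}|\mu_n|^\zeta\|\varphi_n\|_{L^\infty}^2<\infty,
\end{equation}
with an orthonormal basis $(e_n)$ and an orthonormal system $(\varphi_n)$ of bounded functions in $L^2(\cO)$. Suppose that
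\begin{align}
&\tfrac d2-\tfrac d\zeta<s<\min\{1,d-\tfrac dq\}, &&\text{or else $s=0$, $\zeta=2$};\tag{Cs}\\
&\tfrac d{(1+\rho_1)q}<\chi<\min\big\{d,\tfrac{(1+\rho_1)d}q\big\},\quad s+\tfrac dq-1<\tfrac d{1+\rho_1} &&\text{if }f\ne0;\tag{Cf1}\\
&\chi\le\tfrac2{\rho_1} &&\text{if }f\ne0;\tag{Cf2}\\
&\tfrac d{(1+\rho_2)q}<\chi\le\tfrac1{\rho_2},\quad s+\tfrac dq-1<\tfrac d{1+\rho_2} &&\text{if }F\ne0;\tag{CF}\\
&\chi\le\tfrac1{\rho_3}\big(1-\tfrac d2+\tfrac d\zeta\big),\quad s+\tfrac{2\rho_3}{1+\rho_3}\tfrac{1+\kappa}p\le1.\tag{Cg}
\end{align}
Then all conclusions of Theorem \ref{thm:main} hold.
\end{corollary}

The lower bounds on $\chi$ in (Cf1) and (CF) turn out to be unnecessary.

\section{Applications}\label{s:appl}

\begin{example}[Space-time white noise]
If $d=1$, we may take $m=2$, so that any bounded operators $R^k$ on $L^2$ are admissible. Then \eqref{H1} reads $\frac12<s<1-\frac1q$, and $\lambda_3=\frac12$. Hence Theorem \ref{thm:main} also contains \cite[Theorem 2.22(1)]{AGV26a}.
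\end{example}

\begin{example}[Noise of Mat\'ern type]
Let $2<\zeta<\infty$ and $R=(-\Delta)^{-d/(2\zeta)}$. By \eqref{eq:kernel} below and the Hardy--Littlewood--Sobolev inequality, Assumption \ref{ass:noise} holds with $\frac1m=\frac12-\frac1\zeta$. By Weyl's law $\mu_n\asymp n^{-1/\zeta}$, so the series in \eqref{eq:R} diverges for this $\zeta$. Linear estimates for such noises on $\R^d$ can be found in \cite{AGV26b}.
\end{example}

\begin{example}[Allen--Cahn equation]
Let $d=3$, $m>3$, $f(u)=u-u^3$ and $F=0$. Let $g$ be Lipschitz, so that $\rho_3$ can be taken as small as we wish. For $q\in(3,9)$ choose $s\in(\max\{\frac3m,1-\frac3q\},1)$ and $(p,\kappa)$ with $2\frac{1+\kappa}p=2-s-\frac3q$. Then $\chi=1$ and \eqref{H1}--\eqref{H5} hold with $\rho_1=2$. This gives the critical spaces $B^{3/q-1}_{q,p}$ of \cite[Example 1.2]{AGV26a}. The bound $q<9$ is the second condition in \eqref{H4}.
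\end{example}

\section{Proofs of the main results}\label{s:proofs}

The hypotheses of Theorem \ref{thm:main} are in force until its proof is complete.

\subsection{Linear results from the literature}\label{ss:known}
Let $T<\infty$. For $\alpha>\beta$ put
\[
r(\alpha)=\frac{2(1+\kappa)}{\alpha-\beta}.
\]
This function is decreasing, $r(1-s)=p$, and $r(\alpha)>1+\kappa$ if and only if $\alpha<\beta+2$.

\begin{enumerate}[\rm(L1)]
\item \emph{Heat equation} (weighted maximal regularity with the trace and mixed derivative theorems; \cite{PS04}, \cite[Chapters 3 and 4]{PS16}). Let $\alpha\in[0,2]$, $\beta<\alpha<\beta+2$ and $r=r(\alpha)$. For $z_0\in B^\beta_{q,r}$ and $h\in L^r_\kappa(0,T;H^{\alpha-2})$, the solution of $\partial_tz=\Delta z+h$, $z(0)=z_0$, satisfies
\[
\|z\|_{C([0,T];B^\beta_{q,r})}+\|z\|_{H^{\theta,r}_\kappa(0,T;H^{\alpha-2\theta})}\lesssim\|z_0\|_{B^\beta_{q,r}}+\|h\|_{L^r_\kappa(0,T;H^{\alpha-2})},\qquad\theta\in[0,1].
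\]

\item \emph{Stochastic heat equation} (\cite{NVW12}; with weights, \cite[Section 7]{AV20} and \cite[Section 3]{AV22}). Let $G$ be progressively measurable and such that the right-hand side below is finite. Then $\dd z=\Delta z\,\dd t+G\,\dd\mathsf B^k$, $z(0)=0$, has a strong solution in $H^{-1-s}$, and
\[
\E\|z\|_{E(T)}^p+\E\|z\|^p_{H^{\theta,p}_\kappa(0,T;H^{1-s-2\theta})}\lesssim\E\|G\|^p_{L^p_\kappa(0,T;\gamma(L^2,H^{-s}))},\qquad\theta\in[0,\tfrac12).
\]

\item \emph{Coefficients measurable in time} (\cite[Theorems 5.2 and 5.4, Section 8]{DK18}). Let $D$ be $\R^d$ or a half-space. Let $L=\sum b^{ik}\partial_i\partial_k+\sum b^i\partial_i$ have bounded measurable coefficients, with $(b^{ik})$ uniformly elliptic and uniformly Lipschitz in $x$. Let $r,\eta\in(1,\infty)$, let $w$ be a Muckenhoupt $A_r$-weight on $\R$, and let $\|\cdot\|$ be the norm of $L^r(0,T,w;L^\eta(D))$. If $\Lambda\ge\Lambda_0$ and $\|h\|<\infty$, then $\partial_tv-Lv+\Lambda v=h$ with zero initial and Dirichlet data has a unique solution for which the left-hand side below is finite, and
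\[
\|\partial_tv\|+\|\nabla^2v\|+\Lambda^{1/2}\|\nabla v\|+\Lambda\|v\|\le C\|h\|.
\]
The constants $C$ and $\Lambda_0$ do not depend on $\Lambda$, and depend on $L$ only through the stated bounds.

\item \emph{Sobolev embedding in time} (\cite{MV12}, see also \cite[Section 2.2]{AV22}). Let $X$ be one of the spaces $H^\alpha$, let $1+\kappa<r\le p$, and let $0\le\theta\le\bar\theta<1$ satisfy $\bar\theta-\frac{1+\kappa}r=\theta-\frac{1+\kappa}p$. Then $H^{\bar\theta,r}_\kappa(0,T;X)\hookrightarrow H^{\theta,p}_\kappa(0,T;X)$.
\end{enumerate}
We need (L4) only for the fractional time regularity in Theorem \ref{thm:main}(1).

\subsection{The noise estimate}

\begin{lemma}\label{lem:noise}
Let $R:L^2\to L^m$ be bounded and let $\frac d\eta=s+\frac dq-\frac dm$. Then
\[
\|hR\|_{\gamma(L^2,H^{-s})}\lesssim\|R\|\,\|h\|_{L^\eta},\qquad h\in L^\eta .
\]
\end{lemma}

\begin{proof}
Put $Q\phi=(-\Delta)^{-s/2}(hR\phi)$. Since $\frac d\eta+\frac dm=s+\frac dq<d$, H\"older's inequality and \eqref{eq:sob} show that $Q:L^2\to L^q$ is bounded. For an orthonormal basis $(e_n)$ of $L^2$, the norm to be estimated is equivalent to $\|(\sum_n|Qe_n|^2)^{1/2}\|_{L^q}$, see \cite[Section 9.3]{HNVW17}. It suffices to find $G$ with $\|G\|_{L^q}\lesssim\|h\|_{L^\eta}$ such that, for each $\phi\in L^2$,
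\begin{equation}\label{eq:dom}
|Q\phi|\le C\|R\|\,\|\phi\|_{L^2}\,G\quad\text{a.e.}
\end{equation}
Indeed, the supremum over the finite rational combinations $\phi$ of the $e_n$ in the unit ball then gives $(\sum_n|Qe_n|^2)^{1/2}\le C\|R\|G$ a.e.

If $s=0$ and $m=\infty$, take $G=|h|$. Otherwise $0<s<d$. Write $(-\Delta)^{-s/2}=c_s\int_0^\infty t^{s/2-1}e^{t\Delta}\,\dd t$ and bound the Dirichlet heat kernel by the Gaussian one. This gives
\begin{equation}\label{eq:kernel}
|(-\Delta)^{-s/2}v(x)|\le C\int_\cO|x-y|^{s-d}|v(y)|\,\dd y .
\end{equation}
By H\"older's inequality, \eqref{eq:dom} holds with
\[
G(x)^{m'}=\int_\cO|x-y|^{(s-d)m'}|h(y)|^{m'}\,\dd y .
\]
This is the Riesz potential of $|h|^{m'}$ of order $m'(s-\frac dm)=m'(\frac d\eta-\frac dq)$. The two inequalities in \eqref{H1} say exactly that $m'<\eta<q$. So by the Hardy--Littlewood--Sobolev inequality this potential maps $L^{\eta/m'}$ into $L^{q/m'}$, and $\|G\|_{L^q}\lesssim\|h\|_{L^\eta}$.
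\end{proof}

\subsection{The exponents and the nonlinear estimate}
Let $\beta<\bar\alpha<\alpha\le2$ and $\vartheta=\frac{\bar\alpha-\beta}{\alpha-\beta}$. By reiteration, $(B^\beta_{q,p},H^\alpha)_{\vartheta,1}=B^{\bar\alpha}_{q,1}\hookrightarrow H^{\bar\alpha}$. We apply the resulting interpolation inequality at each time and use $\vartheta\,r(\bar\alpha)=r(\alpha)$ to get
\begin{equation}\label{eq:interp}
\|v\|_{L^{r(\bar\alpha)}_\kappa(I;H^{\bar\alpha})}\le C\|v\|_{L^\infty(I;B^\beta_{q,p})}^{1-\vartheta}\|v\|_{L^{r(\alpha)}_\kappa(I;H^\alpha)}^{\vartheta},
\end{equation}
with $C$ independent of $I$. For $\bar\alpha=\alpha$ this is trivial.

For $j\in J$ and a small $\delta>0$ define
\begin{equation}\label{eq:exponents}
\alpha_j=\max\Big\{1-s,\ -\rho_j\beta,\ \lambda_j+\frac dq-d+\delta\Big\},\qquad r_j=r(\alpha_j),\qquad\frac d{\eta_j}=\lambda_j+\frac dq-\alpha_j .
\end{equation}
The nonlinearities and the solution will be measured, respectively, in
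\[
Y(I)=\prod_{j\in J}L^{r_j}_\kappa(I;L^{\eta_j})\qquad\text{and}\qquad Z(I)=\bigcap_{j\in J}L_\kappa^{(1+\rho_j)r_j}(I;L^{(1+\rho_j)\eta_j}).
\]

\begin{lemma}\label{lem:exp}
If $\delta$ is small enough, then:
\begin{enumerate}[\rm(a)]
\item $1-s\le\alpha_j\le\lambda_j$, $\ 1<\eta_j\le q$ and $1+\kappa<r_j\le p$ for all $j\in J$;
\item $\alpha_3=1-s$, so that $r_3=p$ and $\eta_3$ is the exponent of Lemma \ref{lem:noise};
\item $\|v\|_{Z(0,t)}\le C_T\|v\|_{E(t)}$ for all $t\le T<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each entry of the maximum is at most $\lambda_j$. Indeed, $1-s\le\lambda_3\le\lambda_j$ by \eqref{H1}, $-\rho_j\beta<\rho_j\chi\le\lambda_j$ by \eqref{H2}, and $\frac dq+\delta<d$. Hence $\frac dq\le\frac d{\eta_j}\le d-\delta$. Also $r_j\le r(1-s)=p$. It remains to see that $\alpha_j<\beta+2$. For $j=2,3$ this follows from $\lambda_j\le1<\beta+2$. For $j=1$ it follows from $1-s<\beta+2$ and \eqref{H4}.

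(b) Use \eqref{H5} and $\lambda_3+\frac dq-d\le1+\frac dq-d<1-s$.

(c) Fix $j$ and drop it from the notation. Let $\bar\alpha=\frac{\alpha+\rho\beta}{1+\rho}$. Then $\bar\alpha\ge0$, $\beta<\bar\alpha<\alpha$ and $r(\bar\alpha)=(1+\rho)r(\alpha)$.

Suppose that $\bar\alpha\le1-s$. By \eqref{eq:interp}, $E(t)\hookrightarrow L^{r(\bar\alpha)}_\kappa(0,t;H^{\bar\alpha})$. Moreover $H^{\bar\alpha}\hookrightarrow L^{(1+\rho)\eta}$ by \eqref{eq:sob}, because \eqref{H2} gives
\[
(1+\rho)\Big(\frac dq-\bar\alpha\Big)=\frac d\eta+\rho\chi-\lambda\le\frac d\eta .
\]

Suppose that $\bar\alpha>1-s$. Then $\alpha$ is neither $1-s$ nor $-\rho\beta$, so $j\ne3$ and $\frac d\eta=d-\delta$. For small $\delta$, \eqref{H3} gives $H^{1-s}\hookrightarrow L^{(1+\rho)\eta}$. Since $r(\bar\alpha)<p$, H\"older's inequality in time finishes the proof.
\end{proof}

We fix such a $\delta$. Put $N(u)=(N_j(\cdot,u))_{j\in J}$ and $[u]_{a,b}=\|1+|u|\|_{Z(a,b)}$, with $[u]_{a,b}=0$ if $b\le a$. Assumption \ref{ass:coef} and H\"older's inequality in space and time give
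\begin{equation}\label{eq:holder}
\|N(u)-N(v)\|_{Y(a,b)}\le C\sum_{j\in J}\big([u]_{a,b}+[v]_{a,b}\big)^{\rho_j}\|u-v\|_{Z(a,b)},
\end{equation}
with $C$ independent of $a$ and $b$.

\subsection{The linear equation}
Let $V^\alpha$ be the space of all $v\in W^{1,p}_\kappa(0,T;H^{\alpha-2})\cap L^p_\kappa(0,T;H^\alpha)$ with $v(0)=0$.

\begin{lemma}\label{lem:A}
For almost every $\omega$, all $T<\infty$ and all $\alpha\in[0,2]$, the operator $\partial_t+A:V^\alpha\to L^p_\kappa(0,T;H^{\alpha-2})$ is invertible. Its inverse $K$ is bounded uniformly in $\omega$.
\end{lemma}

\begin{proof}
For $\alpha=2$ this follows from (L3) by the usual localization. Take finitely many smooth $\psi_k$ with $\sum\psi_k^2=1$ on $\overline\cO$, each supported in $\cO$ or in a $C^2$-chart that flattens the boundary. In these coordinates, each component of $-A$ agrees near the support of $\psi_k$ with an operator as in (L3). Let $K_k$ be the corresponding solution operator and let $P=\partial_t+A+\Lambda$. The commutators $[A,\psi_k]$ are of first order, so
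\[
P\sum_k\psi_kK_k\psi_k=\mathrm{Id}+\sum_k[A,\psi_k]K_k\psi_k=\mathrm{Id}+O(\Lambda^{-1/2}).
\]
Thus $P$ is onto for large $\Lambda$. Applying (L3) to each $\psi_kv$ and absorbing the commutators gives $\|v\|_{V^2}\lesssim\|Pv\|_{L^p_\kappa(0,T;L^q)}$. Conjugation by $e^{\Lambda t}$ removes $\Lambda$.

The same argument applies, after reversing time, to the problem $-\partial_t\varphi+A^\top\varphi=\psi$, $\varphi(T)=0$, with exponents $(p',q')$ and the $A_{p'}$-weight $w=|t|^{-\kappa/(p-1)}$. For $h\in L^p_\kappa(0,T;L^q)$, integration by parts then yields
\[
\Big|\int_0^T\langle Kh,\psi\rangle\,\dd t\Big|=\Big|\int_0^T\langle h,\varphi\rangle\,\dd t\Big|\lesssim\|h\|_{L^p_\kappa(0,T;H^{-2})}\|\psi\|_{L^{p'}(0,T,w;L^{q'})}.
\]
So $K$ extends to a bounded map $L^p_\kappa(0,T;H^{\alpha-2})\to L^p_\kappa(0,T;H^\alpha)$ for $\alpha=0$, and by interpolation for all $\alpha\in[0,2]$. Since $\partial_tKh=h-AKh$, it is bounded into $V^\alpha$. The identities $(\partial_t+A)K=\mathrm{Id}$ and $K(\partial_t+A)=\mathrm{Id}$ extend from $\alpha=2$ by density, as one sees by smoothing with $e^{\varepsilon\Delta}$.
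\end{proof}

Let $\mathcal E$ and $\mathcal Y$ be the sets of progressively measurable processes on $[0,\infty)$ whose paths lie a.s.\ in $E(T)$, respectively $Y(0,T)$, for every $T$. No moments are required. For a finite stopping time $\tau$ put
\[
\nn{u}_\tau=\big(\E\|u\|_{E(\tau)}^p\big)^{1/p}\in[0,\infty].
\]
Fix $u_0\in L^0_{\cF_0}(\Omega;B^\beta_{q,p})$. For $h\in\mathcal Y$, with $h_j=0$ for $j\notin J$, consider
\begin{equation}\label{eq:lin}
\dd u+Au\,\dd t=(h_1+\dv h_2)\,\dd t+\sum_kh_3^k\,\dd W^k,\qquad u(0)=u_0 .
\end{equation}
For $j=1,2$ we have $H^{\lambda_j-2,\eta_j}\hookrightarrow H^{\alpha_j-2}$ by \eqref{eq:sob} and \eqref{eq:exponents}. Together with Lemma \ref{lem:noise}, this gives
\begin{equation}\label{eq:forcing}
h_1\in L^{r_1}_\kappa(0,T;H^{\alpha_1-2}),\quad\dv h_2\in L^{r_2}_\kappa(0,T;H^{\alpha_2-2}),\quad h^k_3R^k\in L^p_\kappa(0,T;\gamma(L^2,H^{-s})),
\end{equation}
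with norms at most $C\|h\|_{Y(0,T)}$. Since $\alpha_j\ge1-s$, $r_j>1+\kappa$ and $p>2(1+\kappa)$, these terms have the integrability required in Definition \ref{def:sol}. Finally, let
\[
\theta^*=\tfrac12\min\big\{1,\ 3-s-\max_{j\in J}\alpha_j\big\}.
\]
As $\alpha_j\le\lambda_j$, we have $\theta^*\ge\frac{1-s}2$, and $\theta^*=\frac12$ if $f=0$.

\begin{proposition}\label{prop:lin}
For every $h\in\mathcal Y$, equation \eqref{eq:lin} has a solution $Sh\in\mathcal E$ with the following properties.
\begin{enumerate}[\rm(a)]
\item A.s., $Sh\in H^{\theta,p}_\kappa(0,T;H^{1-s-2\theta})$ for all $T<\infty$ and $\theta\in[0,\theta^*)$.
\item A solution of \eqref{eq:lin} on $[0,\tau]$ with paths in $E(\tau)$ equals $Sh$ there. In particular, $Sh=S\bar h$ on $[0,\tau]$ if $h=\bar h$ on $[0,\tau]$.
\item $\nn{Sh-S\bar h}_\tau\le C_T\big(\E\|h-\bar h\|_{Y(0,\tau)}^p\big)^{1/p}$ for all stopping times $\tau\le T$.
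\end{enumerate}
\end{proposition}

\begin{proof}
We first solve \eqref{eq:lin} with $-\Delta$ in place of $A$. The solution is $z=e^{t\Delta}u_0+z_1+z_2+z_3$, where $z_j$ is the contribution of $h_j$. The first term is covered by (L1) with $\alpha=1-s$. The last is covered by (L2) and \eqref{eq:forcing}, after stopping when the norm of $h_3$ reaches $n$ and letting $n\to\infty$.

For $j=1,2$, (L1) and \eqref{eq:forcing} bound $z_j$ pathwise in $C([0,T];B^\beta_{q,r_j})\cap L^{r_j}_\kappa(0,T;H^{\alpha_j})$. This space embeds into $E(T)$, by $r_j\le p$ and \eqref{eq:interp} with $\bar\alpha=1-s$. If $\theta<\theta^*$, then $\bar\theta=\theta+\frac12(\alpha_j-1+s)<1$, and (L1) and (L4) give
\[
z_j\in H^{\bar\theta,r_j}_\kappa(0,T;H^{1-s-2\theta})\hookrightarrow H^{\theta,p}_\kappa(0,T;H^{1-s-2\theta}).
\]

Now put $Sh=z+v$, where $v=-K(A+\Delta)z\in V^{1-s}$. By Lemma \ref{lem:A} this is consistent for different $T$, and $Sh$ satisfies \eqref{eq:lin}. To see that $v$ is adapted, take a dense sequence $(v_n)$ in $V^{1-s}$. The distance $\|v-v_n\|_{V^{1-s}}$ is comparable to the $\cF_T$-measurable quantity
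\[
\|(\partial_t+A)v_n+(A+\Delta)z\|_{L^p_\kappa(0,T;H^{-1-s})}.
\]
Choosing the first $n$ for which this is below $\frac1k$ exhibits $v|_{[0,T]}$ as a limit of $\cF_T$-measurable functions. Applying (L1) to $v$ with $\alpha=1-s$, we obtain $Sh\in\mathcal E$, property (a), and property (c) for $\tau=T$.

The difference of two solutions on $[0,\tau]$ is pathwise an element of $V^{1-s}$, with $T=\tau(\omega)$, that is annihilated by $\partial_t+A$. So (b) follows from Lemma \ref{lem:A}. For general $\tau$ in (c), use (b) to replace $h$ and $\bar h$ by $\one_{[0,\tau]}h$ and $\one_{[0,\tau]}\bar h$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:AGV}}\label{ss:proof}
By Lemma \ref{lem:exp}(c), \eqref{eq:holder} and the boundedness of $N(0)$, the map $N$ sends $\mathcal E$ into $\mathcal Y$. Hence
\[
\Gamma:\mathcal E\to\mathcal E,\qquad\Gamma u=S(N(u)),
\]
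is defined on all of $\mathcal E$. For $u\in\mathcal E$ and a finite stopping time $\tau$, call $(u,\tau)$ a \emph{fixed point} if $u=\Gamma u$ on $[0,\tau]$. In that case $u$ is a strong solution on $[0,\tau]$. Conversely, by Proposition \ref{prop:lin}(b), every strong solution $u$ on $[0,\tau]$ is the restriction of the fixed point $(S(\one_{[0,\tau]}N(u)),\tau)$.

All time exponents in $Z$ are finite. So for $u\in\mathcal E$ the quantity $[u]_{a,b}$ is continuous in $(a,b)$, and $t\mapsto[u]_{\tau,t}$ is a continuous adapted process.

\begin{lemma}\label{lem:contr}
For every $T<\infty$ there is $\varepsilon>0$ with the following property. Let $u,v\in\mathcal E$ and let $\tau\le\bar\tau\le T$ be stopping times. If $u=v$ on $[0,\tau]$ and $[u]_{\tau,\bar\tau},[v]_{\tau,\bar\tau}\le\varepsilon$ a.s., then
\[
\nn{\Gamma u-\Gamma v}_{\bar\tau}\le\tfrac12\min\{1,\nn{u-v}_{\bar\tau}\}.
\]
\end{lemma}

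\begin{proof}
Since $N(u)=N(v)$ on $[0,\tau]$, Proposition \ref{prop:lin}(c) and \eqref{eq:holder} bound the left-hand side by
\[
C_T\sum_{j\in J}(2\varepsilon)^{\rho_j}\big(\E\|u-v\|_{Z(\tau,\bar\tau)}^p\big)^{1/p}.
\]
By Lemma \ref{lem:exp}(c), $\|u-v\|_{Z(\tau,\bar\tau)}\le\min\{2\varepsilon,C_T\|u-v\|_{E(\bar\tau)}\}$. Now take $\varepsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In Steps 1 and 2 we fix $T<\infty$ and take $\varepsilon$ from Lemma \ref{lem:contr}.

\smallskip
\emph{Step 1: Two fixed points $(u,\tau)$ and $(v,\tau)$ agree on $[0,\tau]$.}
Since $T$ is arbitrary, we may assume $\tau\le T$. Put $\tau_0=0$ and
\[
\tau_{n+1}=\inf\{t:[u]_{\tau_n,t}+[v]_{\tau_n,t}\ge\varepsilon\}\wedge\tau .
\]
If $u=v$ on $[0,\tau_n]$, then $x=\nn{u-v}_{\tau_{n+1}}$ satisfies $x\le\frac12\min\{1,x\}$ by Lemma \ref{lem:contr}, so $x=0$. By induction, $u=v$ on every $[0,\tau_n]$. The sequence $(\tau_n)$ converges, so $[u]_{\tau_n,\tau_{n+1}}+[v]_{\tau_n,\tau_{n+1}}\to0$. Hence a.s.\ $\tau_n=\tau$ for large $n$.

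\smallskip
\emph{Step 2: If $(u^0,\tau)$ is a fixed point with $\tau\le T$, then there is a fixed point $(v,\bar\tau)$ with $\bar\tau>\tau$ a.s.\ on $\{\tau<T\}$.}
Define $u^{n+1}=\Gamma u^n\in\mathcal E$. By Proposition \ref{prop:lin}(b), all $u^n$ agree on $[0,\tau]$. The stopping times
\[
\tau_n=\inf\Big\{t:\max_{i\le n}\,[u^i]_{\tau,t}\ge\varepsilon\Big\}\wedge T
\]
decrease in $n$ and satisfy $\tau_n\ge\tau$. For $n\ge1$, Lemma \ref{lem:contr} and induction give
\begin{equation}\label{eq:geom}
\nn{u^{n+1}-u^n}_{\tau_n}\le\tfrac12\min\{1,\nn{u^n-u^{n-1}}_{\tau_{n-1}}\}\le2^{-n}.
\end{equation}
Thus $\sum_{n\ge0}\|u^{n+1}-u^n\|_{E(\tau_n)}<\infty$ a.s. By Lemma \ref{lem:exp}(c), the series in
\[
\Xi(t)=[u^0]_{\tau,t}+\sum_{n\ge0}\|u^{n+1}-u^n\|_{Z(0,t\wedge\tau_n)}
\]
converges a.s.\ uniformly in $t$. So $\Xi$ is continuous and adapted, and it vanishes on $[0,\tau]$. Therefore
\[
\bar\tau=\inf\{t:\Xi(t)\ge\varepsilon/2\}\wedge T
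\]
is a stopping time with $\bar\tau\ge\tau$, and $\bar\tau>\tau$ on $\{\tau<T\}$.

We claim that $\bar\tau\le\tau_n$ for all $n$. If $\tau_n<\bar\tau$, then $\tau_n<T$, and the triangle inequality gives the contradiction
\[
\varepsilon=\max_{i\le n}\,[u^i]_{\tau,\tau_n}\le\Xi(\tau_n)\le\varepsilon/2 .
\]

By the claim and \eqref{eq:geom}, the $u^n$ converge a.s.\ in $E(\bar\tau)$ to a progressively measurable process $u$, and $\nn{u-u^n}_{\bar\tau}\to0$. Moreover, $u=u^n$ on $[0,\tau]$ and $[u]_{\tau,\bar\tau},[u^n]_{\tau,\bar\tau}\le\varepsilon$. Put $v=S(\one_{[0,\bar\tau]}N(u))$. The estimate in the proof of Lemma \ref{lem:contr} gives $\nn{v-u^{n+1}}_{\bar\tau}\le\frac12\nn{u-u^n}_{\bar\tau}\to0$. Hence $v=u$ on $[0,\bar\tau]$, and $(v,\bar\tau)$ is a fixed point.

\smallskip
\emph{Step 3: The maximal solution.}
Let $\mathcal T$ be the set of all $\tau$ for which there is a fixed point $(u,\tau)$. It contains $0$, with $u=S0$. It is also closed under maxima. Indeed, given fixed points $(u,\tau)$ and $(v,\bar\tau)$, let
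\[
h=\one_{[0,\tau]}N(u)+\one_{(\tau,\infty)}N(v).
\]
By Step 1, $h=N(v)$ on $[0,\bar\tau]$. So $Sh$ equals $u$ on $[0,\tau]$ and $v$ on $[0,\bar\tau]$. Thus $h=N(Sh)$ on $[0,\tau\vee\bar\tau]$, and $(Sh,\tau\vee\bar\tau)$ is a fixed point.

It follows that $\sigma=\operatorname{ess\,sup}\mathcal T$ is the a.s.\ limit of an increasing sequence $(\sigma_n)$ in $\mathcal T$, and hence a stopping time. Applying Step 2 to $\tau\wedge T$ for $T=1,2,\dots$, we find that $\tau<\sigma$ a.s.\ for every $\tau\in\mathcal T$. In particular, $\sigma>0$ a.s.

By Step 1, the solutions on the intervals $[0,\sigma_n]$ define a local solution $(u,\sigma)$, and every strong solution on an interval $[0,\tau]$ equals $u$ there. Apply this along a localizing sequence of an arbitrary local solution $(v,\tau)$. We get $\tau\le\sigma$ and $v=u$ on $[0,\tau)$. So $(u,\sigma)$ is unique and maximal.

\smallskip
\emph{Step 4: Regularity and localization.}
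Let $(\sigma_n)$ be any localizing sequence. Then $u=S(\one_{[0,\sigma_n]}N(u))$ on $[0,\sigma_n]$, and (1) follows from Proposition \ref{prop:lin}(a).

For (2), let $\Omega_0=\{u_0=v_0\}\in\cF_0$, and let $(\tau_n)$ be a localizing sequence for $(v,\tau)$. The process $\one_{\Omega_0}v+\one_{\Omega\setminus\Omega_0}u_0$ is a strong solution on $[0,\one_{\Omega_0}\tau_n]$ with initial value $u_0$. By Step 3, a.s.\ on $\Omega_0$ we have $\tau\le\sigma$ and $u=v$ on $[0,\tau)$. Exchanging the roles of $u$ and $v$ gives $\sigma=\tau$ on $\Omega_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:AGV}]
Let $\frac1m=\frac12-\frac1\zeta$. We first check Assumption \ref{ass:noise} for $R$ as in \eqref{eq:R}. Put $b_n=\|\varphi_n\|_{L^\infty}$, and let $\ell^r_b$ be the $L^r$-space on $\mathbb N$ for the measure with masses $b_n^2$. The map $c\mapsto\sum_nc_nb_n\varphi_n$ is a contraction from $\ell^1_b$ to $L^\infty$ and from $\ell^2_b$ to $L^2$. By the Riesz--Thorin theorem it is bounded from $\ell_b^{m'}$ to $L^m$. Take $c_n=\mu_n(\phi,e_n)/b_n$. Since $\frac1{m'}=\frac1\zeta+\frac12$, H\"older's inequality gives
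\[
\|R\phi\|_{L^m}\lesssim\|\mu\|_{\ell_b^\zeta}\,\big\|\big((\phi,e_n)/b_n\big)_n\big\|_{\ell_b^2}=\|\mu\|_{\ell^\zeta_b}\|\phi\|_{L^2}.
\]

With this $m$ we have $\lambda_3=1-\frac d2+\frac d\zeta$, and (Cs) gives \eqref{H1}. The upper bounds on $\chi$ in (Cf2), (CF) and (Cg) are \eqref{H2}. Condition \eqref{H3} is part of (Cf1) and (CF). If $f\ne0$, then (Cf1) and (Cf2) give $\chi<d$ and
\[
-(1+\rho_1)\beta=\rho_1\chi+\Big(\chi-\frac{(1+\rho_1)d}q\Big)<2,
\]
which is \eqref{H4}. The second inequality in (Cg), multiplied by $1+\rho_3$, is \eqref{H5}. So Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
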